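\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathbb{A}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\G}{{\mathbb{G}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spec}{\mathrm{spec}\,}
\newcommand{\uA}{\underline{A}}
\newcommand{\uB}{\underline{B}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uW}{\underline{W}}
\newcommand{\RF}{\mathcal{RF}}
\newcommand{\RFV}{\mathcal{RFV}}
\newcommand{\peq}{\preccurlyeq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Universality of the $q$-deformed Witt ring scheme]{A short proof of the universality of the $q$-deformed Witt ring scheme}
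\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Rescaling the product of a ring by a parameter $q$ before taking Witt vectors gives a non-unital ring scheme $W^{(q)}$ over $\Z[q]$. Deninger and Oh \cite{DO} proved that $W^{(q)}$, with its Frobenius, Verschiebung and first coordinate, is the universal deformation of the Witt ring scheme over reduced bases. The base is required to have no torsion at the primes involved. They deduce this from a theorem which recognizes Witt vector schemes over an arbitrary base. This note gives a shorter proof of both results in full generality. They appear below as Theorem \ref{main} and Corollary \ref{recog}.

The substantial step in \cite{DO} is to show that certain ghost vectors have integral Witt coordinates. This is done by an argument of Dwork type: one strengthens the induction hypothesis, estimates $p$-adic valuations of differences of powers, and combines the congruences for all primes dividing the index. We do not solve for Witt coordinates. We fix one prime $p$, write $F_p(y)=y^p+py'$, and improve an approximate solution $y$ by the substitution
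\[
y\longmapsto y+V_p(z-y')\;,
\]
where $z$ is supplied by induction. Finitely many repetitions give an exact solution, and the only congruence used is the one defining a Frobenius lift. Moreover the target may be any system with Frobenius and Verschiebung. We can therefore map $W^{(q)}$ \emph{into} a given deformation, without first showing that the deformation consists of affine spaces. The only input is the construction of the Witt rings with their operators, which is needed to state the results.

The framework is that of \cite{DO}. From there we also retain the use of the universal point and of the five lemma in section \ref{sec:ext}, and the degree count in Lemma \ref{line}. The operation $y\mapsto y'$ is Joyal's $\delta$, and Proposition \ref{lift} is a relative of his description of $p$-typical Witt rings as cofree $\delta$-rings \cite{J}. For a single prime, characterizations of Witt rings by Frobenius and Verschiebung are also found in \cite[Proposition 3.6.2]{BLM} and \cite{M}. None of these results is used here.

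\section{Witt vectors and their twists} \label{sec:witt}

Convention: Rings are commutative and associative and need not have a unit. The base ring $R$ and all $R$-algebras do have one. There is also a unital version of the theory, in which all rings and ring homomorphisms are unital. The proofs cover both versions.

We fix a non-empty set $T\subset\N=\{1,2,\ldots\}$ which is stable under taking divisors, and write $S\peq T$ for the non-empty subsets with the same property. For $n\in S$ and $m>1$ put
\[
S/n=\{d\mid dn\in S\}\quad\text{and}\quad S(m)=\{d\in S\mid m\nmid d\}\;.
\]
The letters $p$ and $l$ denote primes, and the index $\{1\}$ is abbreviated to $1$. An abelian group has no $T$-torsion if multiplication by each $n\in T$ is injective on it.

For a ring $A$ let $A_S=W_S(A)$ be the ring of $S$-Witt vectors, see \cite[\S\,1]{H} or \cite[\S\S\,1, 2]{CD}. Its underlying set is $A^S$, and $A_1=A$. These rings form a projective system, all of whose transition maps we call $\pi$. For $p\in S$ there are a ring homomorphism $F_p:A_S\to A_{S/p}$ and an additive map $V_p:A_{S/p}\to A_S$. They have the following standard properties, where each identity is asserted whenever all the maps in it are defined.
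\begin{enumerate}
\item[1)] $F_p\pi=\pi F_p$ and $F_pF_l=F_lF_p$.
\item[2)] For every $x\in A_S$ there is an $x'\in A_{S/p}$ with $F_p(x)=\pi(x)^p+px'$.
\item[3)] $F_pV_p=p$, $V_p\pi=\pi V_p$, $V_pV_l=V_lV_p$, and $F_lV_p=V_pF_l$ for $l\neq p$.
\item[4)] The sequence $0\to A_{S/p}\xrightarrow{V_p}A_S\xrightarrow{\pi}A_{S(p)}\to0$ is exact.
\item[5)] $A_S=\varprojlim A_{S_0}$, the limit being taken over the finite $S_0\peq S$.
\end{enumerate}

\begin{rem}
Properties 1) and 3) are read off from ghost components, and 4) and 5) from Witt coordinates. Property 2) needs no higher congruences either, cf.\ \cite[Proposition 4.1]{CD}. Every ring is a quotient of a torsion free one, so let $A$ be torsion free. Then $x'$ is unique if it exists, and by 5) we may take $S$ finite. Modulo $p$ both $F_p(x)$ and $\pi(x)^p$ are additive in $x$, so it suffices to treat the additive generators $x=V_n[a]$, where $[a]$ is the Teichm\"uller vector. Here $x^p=n^{p-1}V_n[a^p]$, while $F_p(x)$ is $V_n[a^p]$ for $p\nmid n$ and $pV_{n/p}[a]$ for $p\mid n$. Now use Fermat's little theorem.
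\end{rem}

If $M$ is an affine ring scheme over $R$, then so is $W^M_S:C\mapsto W_S(M(C))$, and its underlying scheme is $M^S$. For $r\in R$ let $\G^{(r)}$ be the affine line over $R$ with the usual addition and the product $(x,y)\mapsto rxy$. It is unital exactly when $r\in R^\times$. We set
\[
W^{(r)}_S=W^{\G^{(r)}}_S\;.
\]
As a scheme this is $\A^S_R$. Taking $R=\Z[q]$ and $r=q$ defines $W^{(q)}_S$, whose base change along a homomorphism $\varphi:\Z[q]\to R$ is $W_S^{(\varphi(q))}$. For $r=1$ we recover $W_S\otimes_\Z R$.

\section{Lifting ghost components} \label{sec:lift}

Following \cite{DO} we turn the above properties into axioms. An object of $\RF_T$ is a projective system of rings $\uA=(A_S)_{S\peq T}$ with ring homomorphisms $F_p$ satisfying 1) and 2). An object of $\RFV_T$ has additive maps $V_p$ as well and satisfies 1)--5). Morphisms are families of ring homomorphisms commuting with the given maps.

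For $\uA$ in $\RF_T$ and $n=p_1\cdots p_k\in S$ define the $n$-th \emph{ghost component}
\[
w_n=\pi F_{p_1}\cdots F_{p_k}:A_S\longrightarrow A_1\;.
\]
It is a ring homomorphism. By 1) it does not depend on the order of the primes, and
\begin{equation} \label{eq:F}
w_n\pi=w_n\;,\qquad w_nF_p=w_{pn}\;.
\end{equation}
For objects of $\RFV_T$ we also have
\begin{equation} \label{eq:V}
w_{pn}V_p=p\,w_n\;,\qquad w_nV_p=0\quad\text{if } p\nmid n\;.
\end{equation}
The first formula follows from $F_pV_p=p$. The second follows from 4), since for $p\nmid n$ the map $w_n$ factors through $A_{S(p)}$.

\begin{prop} \label{lift}
Let $\uB$ be an object of $\RFV_T$ such that $B_1$ has no $T$-torsion, and let $S\peq T$.\\
a) An element of $B_S$ is determined by its ghost components.\\
b) Let $\uA$ be in $\RF_T$ and let $f:A_1\to B_1$ be a ring homomorphism. For every $x\in A_S$ there is a $y\in B_S$ with $w_n(y)=f(w_n(x))$ for all $n\in S$.
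\end{prop}

\begin{proof}
We first treat finite $S$ by induction on $|S|$, the case $S=\{1\}$ being trivial. Choose a prime $p\in S$. Both $S(p)$ and $S/p$ are smaller than $S$.

a) Suppose that all ghost components of $y\in B_S$ vanish. By induction $y$ maps to zero in $B_{S(p)}$, so $y=V_p(z)$ by 4). For $n\in S/p$ we get $pw_n(z)=w_{pn}(y)=0$ and hence $w_n(z)=0$. By induction $z=0$.

b) Put $c_n=f(w_n(x))$ and write $F_p(x)=\pi(x)^p+px'$. By induction there is a $z\in B_{S/p}$ with ghost components $f(w_n(x'))$. Thus
\begin{equation} \label{eq:c}
c_{pn}=c_n^p+pw_n(z)\quad\text{for } n\in S/p\;.
\end{equation}
Given any $y\in B_S$, write $F_p(y)=\pi(y)^p+py'$ and set
\[
\tilde y=y+V_p(z-y')\;.
\]
We have $w_{pn}(y)=w_n(y)^p+pw_n(y')$, so \eqref{eq:V} gives
\begin{equation} \label{eq:y}
\begin{aligned}
w_n(\tilde y)&=w_n(y)&&\text{for } n\in S(p)\;,\\
w_{pn}(\tilde y)&=w_n(y)^p+pw_n(z)&&\text{for } n\in S/p\;.
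\end{aligned}
\end{equation}
Call $y$ \emph{correct} on a subset of $S$ if $w_n(y)=c_n$ for all $n$ in that subset. Comparing \eqref{eq:c} and \eqref{eq:y}, we see that if $y$ is correct on $S(p^k)$ for some $k\ge1$, then $\tilde y$ is correct on $S(p^{k+1})$. By induction and the surjectivity of $B_S\to B_{S(p)}$ there is a $y$ which is correct on $S(p)$. Since $S(p^k)=S$ for large $k$, finitely many steps give the required element.

For infinite $S$, assertion a) follows from 5). In b), the solutions for the images of $x$ in the $A_{S_0}$ with $S_0\peq S$ finite are compatible by a). By 5) they define a solution in $B_S$.
\end{proof}

\section{Extending morphisms of ring schemes} \label{sec:ext}

An object of $\RF_{T/R}$ is a projective system $\uM=(M_S)_{S\peq T}$ of affine ring schemes over $R$ with morphisms $F_p$, such that $\uM(C)$ is in $\RF_T$ for every $R$-algebra $C$. The category $\RFV_{T/R}$ is obtained from $\RFV_T$ in the same way. By section \ref{sec:witt} it contains $\uW^M=(W^M_S)_{S\peq T}$, and in particular $\uW^{(r)}$. The ghost components are now morphisms of ring schemes $w_n:M_S\to M_1$. For $X=\spec C$ we also write $\uM(X)$ for $\uM(C)$. All products of schemes are taken over $R$.

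\begin{theorem} \label{ext}
Let $\uM$ be in $\RF_{T/R}$ and $\uN$ in $\RFV_{T/R}$. Suppose that $N_1(M_S\times M_S)$ has no $T$-torsion for any $S\peq T$.\\
a) Every morphism of ring schemes $f:M_1\to N_1$ extends uniquely to a morphism $\alpha:\uM\to\uN$ in $\RF_{T/R}$.\\
b) If $\uM$ is in $\RFV_{T/R}$, then $\alpha$ commutes with the $V_p$. If in addition $f$ is an isomorphism, then so is $\alpha$.
\end{theorem}

\begin{proof}
Let $X$ be one of $\spec R$, $M_S$ and $M_S\times M_S$. The zero section makes $X$ a retract of $M_S\times M_S$, so $N_1(X)$ has no $T$-torsion. By Proposition \ref{lift}\,a), a morphism from $X$ to any $N_{S'}$ is therefore determined by its composites with the $w_n$.

Apply Proposition \ref{lift}\,b) to the systems $\uM(M_S)$ and $\uN(M_S)$ and the point $x=\id\in M_S(M_S)$. We obtain a unique morphism of schemes $\alpha_S:M_S\to N_S$ with
\begin{equation} \label{eq:alpha}
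w_n\alpha_S=fw_n\quad\text{for all } n\in S\;.
\end{equation}
In particular $\alpha_1=f$. Any extension of $f$ must satisfy \eqref{eq:alpha}, which proves uniqueness.

Each compatibility required of $\alpha$ is an equality of two morphisms $X\to N_{S'}$ with $X$ as above, so it may be checked after applying the $w_n$. For sums, products and, in the unital case, the unit element, it holds because $w_n$ and $fw_n$ are ring homomorphisms. For $\pi$, $F_p$ and $V_p$ it holds because \eqref{eq:F} and \eqref{eq:V} are valid in both systems. For example
\[
w_nF_p\alpha_S=w_{pn}\alpha_S=fw_{pn}=fw_nF_p=w_n\alpha_{S/p}F_p\;.
\]

Finally let $\uM$ be in $\RFV_{T/R}$ and let $f$ be an isomorphism. For every $R$-algebra $C$, the morphism $\alpha$ maps the exact sequence 4) for $\uM(C)$ to the one for $\uN(C)$. By the five lemma and induction on $|S|$, the map $\alpha_S(C)$ is bijective for finite $S$. By 5) it is bijective for all $S$.
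\end{proof}

The case $\uN=\uW^{M_1}$ and $f=\id$ is \cite[Theorem 3]{DO}:

\begin{cor} \label{recog}
Let $\uM$ be in $\RF_{T/R}$ and suppose that $M_1(M_S\times M_S)$ has no $T$-torsion for any $S\peq T$. Then exactly one morphism $\alpha:\uM\to\uW^{M_1}$ in $\RF_{T/R}$ satisfies $\alpha_1=\id$. If $\uM$ is in $\RFV_{T/R}$, then $\alpha$ is an isomorphism in $\RFV_{T/R}$.
\end{cor}

\begin{rem}
In \cite{DO} the hypothesis is called absence of Hopf $T$-torsion. The tensor square of the coordinate ring of $M_S$ is printed over $\Z$ in that definition, but it is the one over $R$ which is used in the proof, see \cite[Lemma 4]{DO}.
\end{rem}

\section{Deformations over reduced bases} \label{sec:def}

It remains to determine the possible first components. A \emph{coordinate} on a ring scheme $M$ over $R$ is an isomorphism of schemes $z:M\to\A^1_R$ with $z(0)=0$.

\begin{lemma} \label{line}
Let $R$ be reduced.\\
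a) If $z$ is a coordinate on $M$, then $z:M\to\G^{(r)}$ is an isomorphism of ring schemes for exactly one $r\in R$.\\
b) The isomorphisms $\G^{(r)}\to\G^{(r')}$ are the maps $x\mapsto ux$ with $u\in R^\times$ and $r=r'u$.
\end{lemma}

\begin{proof}
a) Identify $M$ with $\A^1_R$ via $z$. We must show that sum and product are given by polynomials $x+y$ and $rxy$. As $R$ is reduced, the vanishing of the other coefficients can be checked modulo prime ideals, so we may assume that $R$ is a domain. Let $P(x,y)$ be either polynomial, and let $n$ be its degree in $x$. In the identity
\[
P(P(x,y),v)=P(x,P(y,v))
\]
the degree in $x$ is $n^2$ on the left and at most $n$ on the right. So $P$ has degree at most one in $x$, and by commutativity also in $y$. Since $0$ is neutral for the sum and absorbing for the product, these are $x+y+cxy$ and $rxy$ for some $c,r\in R$. If the polynomial $i(x)$ gives the additive inverse, then $(1+cx)(1+c\,i(x))=1$. Hence $c=0$.

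b) An isomorphism and its inverse are polynomials without constant term. Modulo each prime ideal their degrees have product one. So both are linear, and the isomorphism is $x\mapsto ux$ with $u\in R^\times$. Such a map is additive, and it is multiplicative if and only if $ur=r'u^2$.
\end{proof}

We can now prove the universality of $\uW^{(q)}$, which is \cite[Corollary 7]{DO}.

\begin{theorem} \label{main}
Let $R$ be reduced and without $T$-torsion. Let $\uM$ be in $\RFV_{T/R}$ and let $z$ be a coordinate on $M_1$. Then there is exactly one pair consisting of a homomorphism $\varphi:\Z[q]\to R$ and a morphism
\[
\alpha:\uM\longrightarrow\uW^{(q)}\otimes_{\Z[q],\varphi}R
\]
in $\RFV_{T/R}$ with $\alpha_1=z$, and this $\alpha$ is an isomorphism. In the unital case the same holds with $\Z[q,q^{-1}]$ in place of $\Z[q]$.
\end{theorem}

\begin{proof}
The condition $\alpha_1=z$ forces $\varphi(q)$ to be the element $r$ of Lemma \ref{line}\,a), which is a unit in the unital case. So the target of $\alpha$ is $\uW^{(r)}$.

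The scheme $W^{(r)}_S\times W^{(r)}_S$ is the spectrum of a polynomial ring $C$ over $R$. The additive group of $\G^{(r')}(C)$ is that of $C$ for every $r'$, and it has no $T$-torsion. Hence Theorem \ref{ext} applies with source $\uW^{(r)}$ and with target $\uM$ or any $\uW^{(r')}$. It extends $z^{-1}$ to an isomorphism $\beta:\uW^{(r)}\to\uM$, and $\alpha=\beta^{-1}$ is as required. For any other solution $\alpha'$, the endomorphism $\alpha'\beta$ of $\uW^{(r)}$ extends the identity of $\G^{(r)}$. By Theorem \ref{ext} it is the identity, so $\alpha'=\alpha$.
\end{proof}

Without a chosen coordinate one obtains \cite[Corollary 8]{DO}:

\begin{cor} \label{nocoord}
Let $R$ be reduced and without $T$-torsion, and let $\uM$ be an object of $\RFV_{T/R}$ with $M_1\cong\A^1_R$ as a scheme.\\
a) We have $\uM\cong\uW^{(r)}$ for an element $r\in R$ which is unique up to a unit factor. The isomorphisms form a torsor under $\{u\in R^\times\mid ur=r\}$. In particular there is only one if $r$ is not a zero-divisor.\\
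b) In the unital case there is exactly one isomorphism $\uM\to\uW\otimes_\Z R$.
\end{cor}

\begin{proof}
After a translation the isomorphism $M_1\cong\A^1_R$ is a coordinate, so by Theorem \ref{main} we may assume $\uM=\uW^{(r)}$. By Theorem \ref{ext} and Lemma \ref{line}\,b), the isomorphisms $\uW^{(r)}\to\uW^{(r')}$ correspond bijectively to the units $u$ with $r=r'u$. This gives a). In b) the element $r$ is a unit and $r'=1$, so $u=r$ is the only solution.
\end{proof}

\begin{exmp}
The assumption on $T$-torsion cannot be omitted. For $T=\{1,p\}$ and $R=\F_p$ take $M_1=\G^{(1)}$ and the product ring scheme $M_T=M_1\times M_1$, with
\[
\pi(a,b)=a\;,\qquad F_p(a,b)=a^p\;,\qquad V_p(b)=(0,b)\;.
\]
This is a unital object of $\RFV_{T/R}$. It is not isomorphic to $\uW\otimes_\Z\F_p$, because $M_T(\F_p)$ is killed by $p$ whereas $W_T(\F_p)=\Z/p^2$.
\end{exmp}

\end{document}
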